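\documentclass[11pt]{article}
\usepackage{amsthm,amssymb,amsmath}

\def\hw{{\hat w}}\def\hG{{\hat G}}\def\hT{{\hat T}}\def\hB{{\hat B}}
\def\hL{{\hat L}}\def\hW{{\hat W}}\def\hl{{\hat\lambda}}
\def\CC{{\mathbb C}}\def\PP{{\mathbb P}}
\def\cO{{\mathcal O}}\def\cL{{\mathcal L}}\def\cS{{\mathcal S}}
\def\GL{{\rm GL}}\def\SL{{\rm SL}}\def\SO{{\rm SO}}\def\Sp{{\rm Sp}}
\def\ord{{\rm ord}}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{theo}{Theorem}

\begin{document}
\title{The PRV theorem for arbitrary branchings\\ and for Levi subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For reductive groups $G\subset\hG$, Montagard, Pasquier and Ressayre asked whether the extremal weights of an irreducible $\hG$-module restrict to extremal weights of its $G$-components. They proved it when a certain orbit closure is multiplicity free. We first prove it for every pair $G\subset\hG$, provided that the distance from the highest weight to the walls exceeds an explicit constant depending only on $G$. For arbitrary highest weights, it holds after stretching by a factor depending only on $G$. We then show that, in the multiplicity free case, the maximal torus can be replaced by any standard Levi subgroup. This gives new components and lower bounds for multiplicities.
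\end{abstract}

\section{Introduction}

\subsection{The PRV theorem and branching}

Throughout, $G\subset\hG$ are connected reductive groups over $\CC$, and $G$ is not a torus. We choose maximal tori and Borel subgroups $T\subset B$ and $\hT\subset\hB$, with $T\subset\hT$ and $B\subset\hB$. The Weyl groups are $W$ and $\hW$, and $\rho$ is the restriction of characters from $\hT$ to $T$. We write $\bar\mu$ for the dominant conjugate of a weight $\mu$, and $V_G(\nu)$ for the irreducible module of highest weight $\nu$. The following question is raised in \cite{MPR1}.

\bigskip\noindent
{\bf Question.} Given $\hl$ dominant and $\hw\in\hW$, is $V_G(\overline{\rho(\hw\hl)})$ a component of $V_\hG(\hl)$?

\bigskip
For the diagonal of $G\times G$, the positive answer is the PRV conjecture, now a theorem of S.~Kumar \cite{Ku1} and O.~Mathieu \cite{Ma}. Call a subvariety of $\hG/\hB$ \emph{multiplicity free} if its class has coefficients at most $1$ in the Schubert basis. The main theorem of \cite{MPR1} gives a positive answer if $X_\hw=\overline{G\hw\hB/\hB}$ is multiplicity free. This covers the spherical subgroups of minimal rank. The same paper contains counterexamples for other pairs. For a general pair, it obtains a positive answer after multiplying $\hl$ by an unspecified integer.

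The second theorem of \cite{MPR1} gives segments of components of a tensor product, parallel to a simple root. In \cite{MPR2}, they are enlarged to boxes, directed by orthogonal simple roots, for all spherical pairs of minimal rank. Versions for Kac--Moody algebras and for Kostant--Kumar modules are in \cite{Mo,KRV}.

\subsection{Two extensions}

Our first result makes no assumption on $X_\hw$. Let $v\in V_\hG(\hl)$ be an extremal vector of weight $\hw\hl$, set $\mu=\rho(\hw\hl)$, and let $e_\mu\in V_G(\bar\mu)$ be an extremal vector of weight $\mu$. The stabilizer $W_v\subset W$ of the line $\CC v$ fixes $\mu$. So it acts on the line ${\rm Hom}(\CC e_\mu,\CC v)$, by a character which we call $\varepsilon_v$. Let $d$ be the number of roots of $G$, and set
$$c=(2d)^{2d(d+6)}.$$

\begin{theo}\label{th:main}
Suppose that, for each simple root $\hat\alpha$ of $\hG$, the integer $\langle\hl,\hat\alpha^\vee\rangle$ is either $0$ or at least $c$. Then $V_G(\bar\mu)$ occurs in the $G$-module generated by $v$ if and only if $\varepsilon_v$ is trivial. In particular:
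\begin{enumerate}
\item If all the $\langle\hl,\hat\alpha^\vee\rangle$ are at least $c$, then $V_G(\overline{\rho(\hw\hl)})$ occurs in $V_\hG(\hl)$ for every $\hw\in\hW$.
\item For any dominant $\hl$ and any $\hw$, the module $V_G(n\overline{\rho(\hw\hl)})$ occurs in $V_\hG(n\hl)$ for every $n\geq c$ divisible by the exponent of $W$. If $\hl$ or $\rho(\hw\hl)$ is regular, it occurs for every $n\geq c$.
\end{enumerate}
\end{theo}

The point is that $c$ depends neither on $\hG$ nor on the embedding. Its value is surely far from optimal, but no polynomial in $d$ can replace it in the equivalence (Section~\ref{sec:ex}). We do not know whether (i) holds for all regular $\hl$.

\bigskip
Our second result holds for weights of any size. Let $P\supset B$ be a parabolic subgroup of $G$, with Levi subgroup $L\supset T$. Let $S$ be the connected center of $L$, and $\hL$ the centralizer of $S$ in $\hG$. We view $V_L(\nu)$ as the $L$-submodule of $V_G(\nu)$ generated by the highest weight line. A point $z\in\hG/\hB$ determines a line $\Lambda_z\subset V_\hG(\hl)$, the one stable under its isotropy group. Brackets denote multiplicities.

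\begin{theo}\label{th:levi}
Let $\nu$ and $\hl$ be dominant weights of $G$ and $\hG$.
\begin{enumerate}
\item Let $Z$ be an irreducible closed $L$-stable subset of $(\hG/\hB)^S$, and let $E$ be the span of the $\Lambda_z$ for $z\in Z$. If $\overline{GZ}$ is multiplicity free, then every $L$-morphism $E\to V_L(\nu)$ extends to a $G$-morphism $V_\hG(\hl)\to V_G(\nu)$.
\item If $G$ is spherical of minimal rank in $\hG$, then, for every $\hL$-dominant $\hl'\in\hW\hl$,
$$[V_\hG(\hl):V_G(\nu)]\ \geq\ [V_\hL(\hl'):V_L(\nu)].$$
\item Let $\lambda_1,\lambda_2$ be dominant weights of $G$. If the stabilizer $W_\nu$ of $\nu$ lies in the Weyl group $W_L$ of $L$, then
$$[V_G(\lambda_1)\otimes V_G(\lambda_2):V_G(\nu)]\ \geq\ \sum\,[V_L(\lambda_1')\otimes V_L(\lambda_2'):V_L(\nu)],$$
the sum being over all pairs of $L$-dominant weights $\lambda_i'\in W\lambda_i$.
\end{enumerate}
\end{theo}

This contains both theorems of \cite{MPR1}. The first is (i) for $L=T$ and $Z=\{\hw\hB/\hB\}$, with $\hw$ chosen so that $\rho(\hw\hl)$ is dominant (any Borel subgroup containing $T$ may play the role of $B$ here). The second is (ii) for $\hG=G\times G$ and $L$ of semisimple rank one, by the Clebsch--Gordan formula. The boxes of \cite[Theorem~3]{MPR2} correspond to $L$ of type $A_1\times\dots\times A_1$. For $L=T$, assertion (iii) is the case of regular $\nu$ in Kumar's refinement \cite{Ku2}. A related question, on the transfer of tensor invariants between Langlands dual groups, is discussed by P.~Belkale and J.~Kiers in the appendix of \cite{Ki}.

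\subsection{About the proofs}

The method of \cite{MPR1} is to construct a section on an orbit, to extend it to the closure by normality, and to lift it to $\hG/\hB$. The last two steps can fail for a general pair. For Theorem~\ref{th:main}, we replace them by a dimension count. Up to a Veronese embedding, the orbit closure of a weight line has degree at most a constant times its codimension, and the constant depends only on $G$. By Castelnuovo's argument, in the form used by J.~Harris \cite{Ha}, its coordinate ring then contains \emph{almost all} sections on the normalization, in a bounded degree. This leaves room for a function which is non-negative on a maximal compact subgroup, and its average is the required invariant.

As in \cite{MPR1}, we use Kostant's lemma that a $T$-fixed vector has a closed orbit. Our measure of the size of a weight vector consists of the exponents that appear in the Joseph--Polo--Mathieu presentation of Demazure modules (see \cite{GRV}). Positivity of squares was used to prove the non-vanishing of plethysm coefficients in \cite{BCI}.

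For Theorem~\ref{th:levi}, we keep the outline of \cite{MPR1}, including M.~Brion's theorem \cite{Br}. The multiplicity one argument of that paper is no longer available. An inequality between norms takes its place.

\subsection{Link with saturation}

Saturation theorems are known for particular pairs: see \cite{KT,KM} for tensor products, and the recent preprints \cite{OAI} for tensor products of ${\rm Spin}_{2r}$ and \cite{Fei} for several other pairs. For a fixed pair, a saturation factor exists because the branching semigroup is finitely generated, but this gives no control when $\hG$ varies. Likewise, the general degree bounds of invariant theory \cite{De} grow with the representation. Theorem~\ref{th:main}(ii) shows that, along the half lines spanned by the points $(\overline{\rho(\hw\hl)},\hl)$, one factor serves for all groups containing $G$.

\section{Restriction to an arbitrary subgroup}

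\subsection{Setting}

Let $\Phi$ be the root system of $(G,T)$, so that $d=|\Phi|\geq2$. For $\beta\in\Phi$, choose a root vector $\xi_\beta$, and let $U_\beta=\{\exp(s\xi_\beta)\}$. A \emph{weight vector} is a non-zero $T$-eigenvector $v$ in a finite dimensional $G$-module. If its weight is $\mu$, we define $e_\mu$, $W_v$ and $\varepsilon_v$ as in the introduction. Let $\langle Gv\rangle$ be the module generated by $v$, let $G_{[v]}$ be the stabilizer of $\CC v$, and set
$$p_\beta(v)=\max\{k\ :\ \xi_\beta^kv\neq0\}.$$
We have $p_\beta(v\otimes v')=p_\beta(v)+p_\beta(v')$. By the representation theory of $\SL_2$,
\begin{equation}\label{eq:sl2}
p_{-\beta}(v)-p_\beta(v)=\langle\mu,\beta^\vee\rangle,\qquad p_\beta(e_\mu)=\max(0,-\langle\mu,\beta^\vee\rangle).
\end{equation}

\begin{lemma}\label{lem:stab}
The group $G_{[v]}$ is generated by $G_{[v]}\cap N_G(T)$ and by the $U_\beta$ such that $p_\beta(v)=0$. It stabilizes $\CC e_\mu$, and the quotient of its characters on $\CC v$ and $\CC e_\mu$ has order dividing $|W|$.
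\end{lemma}

\begin{proof}
A closed subgroup containing $T$ is generated by its intersection with $N_G(T)$ and the root subgroups that it contains. If $p_\beta(v)=0$, then $\langle\mu,\beta^\vee\rangle\geq0$ by \eqref{eq:sl2}, so $U_\beta$ fixes both $v$ and $e_\mu$. The group $G_{[v]}\cap N_G(T)$ stabilizes $\CC e_\mu$, and the quotient character on it is $\varepsilon_v$.
\end{proof}

Let $M(v)\subset\CC[G]$ be the space of functions $g\mapsto\phi(gv)$, where $\phi$ is a linear form. It is stable under left translations and dual to $\langle Gv\rangle$. For subspaces $A,A'$ of $\CC[G]$, let $AA'$ be the span of the products. Then $M(v\otimes v')=M(v)M(v')$. Any non-zero finite dimensional left-stable subspace $A$ of $\CC[G/T]$ is of the form $M(v)$: take for $v\in A^*$ the evaluation at $1$.

For $0\neq f\in\CC[G]$, let $p_\beta(f)$ be the degree in $s$ of $f(g\exp(s\xi_\beta))\in\CC[G][s]$. It is additive on products and invariant under left translations. We write $p_\beta(A)$ for its maximum on $A\setminus\{0\}$, so that $p_\beta(M(v))=p_\beta(v)$.

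\subsection{The statement}

The group $\hG$ plays no role in the following stronger form of Theorem~\ref{th:main}.

\begin{theo}\label{th:vect}
Let $v_1,\dots,v_s$ be weight vectors and let $a_1,\dots,a_s\geq c$. Let $\mu$ be the weight of $v=v_1^{\otimes a_1}\otimes\dots\otimes v_s^{\otimes a_s}$. Then $V_G(\bar\mu)$ occurs in $\langle Gv\rangle$ if and only if $\varepsilon_v$ is trivial.
\end{theo}

The condition is necessary, because a non-zero $G$-morphism $\langle Gv\rangle\to V_G(\bar\mu)$ maps $\CC v$ onto $\CC e_\mu$. Sufficiency is proved in Section~\ref{sec:proof}. Note that the center of $G$ acts on $\langle Gv\rangle$ by $\mu$. Hence neither side of the equivalence changes if $G$ is replaced by the simply connected cover $G'$ of its derived group.

\begin{proof}[Proof of Theorem~\ref{th:main}, assuming Theorem~\ref{th:vect}]
The inclusion lifts to a morphism $G'\to\hG'$. As a $\hG'$-module, $V_\hG(\hl)$ is the Cartan component of $\bigotimes_i V_{\hG'}(\hat\varpi_i)^{\otimes a_i}$, where the $\hat\varpi_i$ are the fundamental weights and $a_i=\langle\hl,\hat\alpha_i^\vee\rangle$. In this tensor product, $v=\bigotimes v_i^{\otimes a_i}$ with $v_i$ of weight $\hw\hat\varpi_i$. Theorem~\ref{th:vect} gives the equivalence.

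If $\mu$ is regular, $W_v$ is trivial. The same is true if $\hl$ is regular. Indeed, $G_{[v]}$ then lies in a Borel subgroup of $\hG$. For $g\in G_{[v]}\cap N_G(T)$ and $t\in T$, the commutator $gtg^{-1}t^{-1}\in T$ is therefore unipotent, hence trivial, and $g\in T$. Finally $\varepsilon_{v^{\otimes n}}=\varepsilon_v^n$. Assertions (i) and (ii) follow.
\end{proof}

\subsection{The role of the assumptions}\label{sec:ex}

{\bf 2.3.1} --- The character $\varepsilon_v$ can be an obstruction in the whole of $V_\hG(\hl)$. For $\SO_3\subset\SL_3$, let $v=x^n\in S^n\CC^3$, with $x$ fixed by $T$. Then $\varepsilon_v={\rm sgn}^n$, and $S^n\CC^3$ has no invariant for odd $n$. The case $n=1$ is the first counterexample of \cite{MPR1}.

Even factors do not always suffice. For the adjoint embedding ${\rm PGL}_3\subset\SO_8$, an extremal weight of $V_\hG(n\hat\varpi_1)$ restricts to $0$. The invariants in $S(\mathfrak{sl}_3)$ are freely generated by a quadric $q_2$ and a cubic. So $V_\hG(n\hat\varpi_1)=S^n\mathfrak{sl}_3/q_2S^{n-2}\mathfrak{sl}_3$ has an invariant only if $3$ divides $n$.

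\medskip\noindent
{\bf 2.3.2} --- The constant has to be large. Let $w\in W$ have order $o\geq3$. The restriction $\CC[G/T]^T\to\CC[N_G(T)/T]$ is onto. So there is a faithful $G$-module $V$ such that $V^T$ contains the regular representation $\CC W$. In $\CC\langle w\rangle\subset\CC W$, take eigenvectors $x_1,x_2$ of $w$ with eigenvalues $\exp(2i\pi/o)$ and $\exp(4i\pi/o)$, and set $x=x_1+x_2$. An element of $W_x$ preserves the support of $x$, so it lies in $\langle w\rangle$, and is then trivial.

On the plane $\CC x_1\oplus\CC x_2$, no monomial of degree $n$ with $0<n<o/2$ is $w$-invariant. For these $n$, the module $\langle Gx^n\rangle\subset S^nV$ thus has no invariant, although $\varepsilon_{x^n}$ is trivial. This is an instance of the Question, with $\hG=\GL(V)$ and $\hl=n\hat\varpi_1$. For $G=\SL_r$, Landau's theorem on the orders of permutations allows $\log o\sim\sqrt{r\log r}$, which is not polynomial growth in $d$.

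\subsection{Two estimates for matrix coefficients}

\begin{lemma}\label{lem:dim}
For any weight vector $v$,
$$\dim M(v)\ \leq\ \prod_{\beta\in\Phi}(p_\beta(v)+1)\ \leq\ \dim M(v)^d.$$
\end{lemma}

\begin{proof}
Give $U(\mathfrak g)v$ the Poincar\'e--Birkhoff--Witt filtration. The associated graded is a cyclic $S(\mathfrak g)$-module, killed by ${\rm Lie}(T)$ and by the $\xi_\beta^{p_\beta(v)+1}$. This gives the first inequality.

Order the roots, and pull back functions by the map $(s_\alpha)\mapsto\prod_{\alpha\in\Phi}\exp(s_\alpha\xi_\alpha)$. Fix a Euclidean norm on the span of $\Phi$, and give the variable $s_\alpha$ the degree $\|\alpha\|$. Let $\mu$ be the weight of $v$, and let $0\leq k\leq p_\beta(v)$. Choose a linear form which is non-zero on $\xi_\beta^kv$ and vanishes on the weight spaces of weight other than $\mu+k\beta$. Let $f_{\beta,k}\in M(v)$ be the corresponding function.

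The pullback of $f_{\beta,k}$ involves $s_\beta^k$, and all its monomials $\prod s_\alpha^{b_\alpha}$ satisfy $\sum b_\alpha\alpha=k\beta$. By the triangle inequality, those other than $s_\beta^k$ have degree strictly greater than $k\|\beta\|$, since $\beta$ is the only root on its half line. Hence the part of lowest degree of $\prod_\beta f_{\beta,k_\beta}\in M(v)^d$ is a non-zero multiple of $\prod_\beta s_\beta^{k_\beta}$. These products are therefore linearly independent.
\end{proof}

Fix $\gamma\in G(\CC((t)))$. For $0\neq f\in\CC[G]$, view $f(g\gamma)$ as a Laurent series whose coefficients are functions of $g$, and set $\delta(f)=-\ord_t f(g\gamma)$. Then $\delta$ is additive on products and invariant under left translations, and $\delta(f+f')\leq\max(\delta(f),\delta(f'))$. We write $\delta(A)$ for its maximum on $A\setminus\{0\}$. From now on,
$$\kappa=(2d)^d,\qquad\text{so that}\quad c=\kappa^{2d+12}.$$

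\begin{lemma}\label{lem:pole}
Let $A$ be a non-zero finite dimensional left-stable subspace of $\CC[G/T]$, and let $0\neq\varphi\in\CC[G/T]$. If $\kappa\,p_\beta(\varphi)\leq p_\beta(A)$ for all $\beta$, then $\delta(\varphi)\leq\delta(A)$.
\end{lemma}

\begin{proof}
We first note that $\delta(f)\geq0$ for $0\neq f\in\CC[G/T]$. Indeed, $f$ is a $T$-fixed vector in the module spanned by its right translates. By Kostant's lemma (see \cite[Lemma~1]{MPR1}), there is a homogeneous invariant $Q$ of positive degree with $Q(f)\neq0$. Since $Q(\gamma\cdot f)=Q(f)$, the series $\gamma\cdot f$ is not divisible by $t$.

Suppose that $\delta(\varphi)>\delta(A)$. On $\varphi^{dj}A^d\setminus\{0\}$, the values of $\delta$ lie in the interval $[dj\delta(\varphi),\,dj\delta(\varphi)+d\delta(A)]$. These intervals are disjoint, so the sum of the spaces $\varphi^{dj}A^d$ for $0\leq j\leq\kappa$ is direct. It generates a left-stable subspace $A'$ of $\CC[G/T]$ with $p_\beta(A')\leq2d\,p_\beta(A)$. The two inequalities of Lemma~\ref{lem:dim} give
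$$(\kappa+1)\prod_\beta(p_\beta(A)+1)\ \leq\ \dim A'\ \leq\ (2d)^d\prod_\beta(p_\beta(A)+1),$$
which is absurd.
\end{proof}

\subsection{The Castelnuovo bound}

The next lemma is classical (compare \cite{Ha}); we recall its proof.

\begin{lemma}\label{lem:cast}
Let $X\subset\PP^{m+r}$ be an irreducible non-degenerate variety of dimension $m$ and degree $D$, with $m,r\geq1$. Let $h_X$ be its Hilbert function and $\tilde X$ its normalization. Let $q$ be an integer with $qr\geq D$. Then, for $j\geq q$,
$$D\binom{j-q+m}{m}\ \leq\ h_X(j)\ \leq\ \dim{\rm H}^0(\tilde X,\cO(j))\ \leq\ D\binom{j+m}{m}.$$
\end{lemma}

\begin{proof}
Cut by general hyperplanes to get $X=X_m\supset\dots\supset X_0$, with preimages $\tilde X_i\subset\tilde X$. By Bertini's theorem, $X_i$ and $\tilde X_i$ are reduced of pure dimension $i$. By the general position theorem \cite[III.1]{ACGH}, $X_0$ consists of $D$ points of $\PP^r$, any $r+1$ of which are independent.

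Given one of these points, split the others into $q$ sets of at most $r$ points. Each set lies on a hyperplane that misses the given point. Thus $h_{X_0}(j)=D$ for $j\geq q$. Summing the inequalities $h_{X_i}(j)-h_{X_i}(j-1)\geq h_{X_{i-1}}(j)$ gives the lower bound.

For $i\geq1$, we have $h^0(\tilde X_i,\cO(j))-h^0(\tilde X_i,\cO(j-1))\leq h^0(\tilde X_{i-1},\cO(j))$ and $h^0(\tilde X_i,\cO(-1))=0$. As $\tilde X_0$ consists of $D$ points, summing gives the upper bound.
\end{proof}

\subsection{Proof of Theorem~\ref{th:vect}}\label{sec:proof}

{\bf 2.6.1} --- We first treat vectors of weight zero which are close to a tensor power. In this subsection, $n=|W|\,\kappa^{d+5}$.

\begin{prop}\label{prop:key}
Let $u_0$ and $z$ be weight vectors. Set $u=u_0^{\otimes d}$ and $y=u^{\otimes2n}\otimes z$. Suppose that $G_{[u]}$ fixes $y$, and that $p_\beta(z)\leq p_\beta(u)$ for all $\beta$. Then some $G$-invariant linear form is non-zero on $y$.
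\end{prop}

\begin{proof}
Let $K$ be a maximal compact subgroup of $G$ such that $K\cap T$ is a maximal torus of $K$. It suffices to find a function in $M(y)$ with non-zero integral over $K$, and to average the corresponding linear form.

Set $H=G_{[u]}$, $M=M(u)$ and $N_\beta=p_\beta(u)$. Let $\omega$ be the weight of $u$, and $\chi$ the character of $H$ on $\CC u$. For $j\in\mathbb Z$, let
$$\cS_j=\{f\in\CC[G]\ :\ f(gh)=\chi(h)^jf(g)\ \text{ for all }h\in H\}.$$
Then $M\subset\cS_1$, $M(z)\subset\cS_{-2n}$ and $\cS_0\subset\CC[G/T]$. The weight of $z$ is $-2n\omega$, so \eqref{eq:sl2} gives
\begin{equation}\label{eq:bal}
N_{-\beta}-N_\beta=\langle\omega,\beta^\vee\rangle=\frac{p_\beta(z)-p_{-\beta}(z)}{2n}.
\end{equation}
In particular $N_{-\beta}\leq2N_\beta$, and the set $\Psi=\{\beta:N_\beta>0\}$ is symmetric. Set $m=|\Psi|=\dim G/H$. If $m=0$, then $G$ fixes $y$ and we are done. So we assume $2\leq m\leq d$.

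\medskip\noindent
\emph{Step 1: conjugation.}
Let $\theta$ be the antiholomorphic involution of $G$ with fixed group $K$, and set $f^*(g)=\overline{f(\theta g)}$ for $f\in\CC[G]$. Then $f^*\in\CC[G]$, it equals $\bar f$ on $K$, and $p_\beta(f^*)=p_{-\beta}(f)$.

By Lemma~\ref{lem:stab}, $H$ is generated by $T$, $H\cap K$ and the $U_\beta$ with $\beta\notin\Psi$. So $H$ is $\theta$-stable, and $\overline{\chi(\theta h)}=\chi(h)^{-1}$, as one checks on these generators. Hence $f\mapsto f^*$ maps $\cS_j$ to $\cS_{-j}$. We set
$$\ell_\beta(f)=p_\beta(f)+p_{-\beta}(f)=p_\beta(ff^*)=\ell_\beta(f^*).$$
On $M$ and on $M(z)$, we have $\ell_\beta\leq3N_\beta$.

\medskip\noindent
\emph{Step 2: the orbit closure.}
Let $X\subset\PP(\langle Gu\rangle)$ be the closure of the orbit $G[u]\simeq G/H$. Let $D$ be its degree and $r$ its codimension. Its Hilbert function is $\dim M^j$. The orbit is open in the normalization $\tilde X$. Setting $R_j={\rm H}^0(\tilde X,\cO(j))$, we get $M^j\subset R_j\subset\cS_j$.

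Let $\Pi=\prod_{\beta\in\Psi}p_\beta(u_0)$. By Lemma~\ref{lem:dim}, $\dim M^j\leq\prod_{\beta\in\Psi}(jd\,p_\beta(u_0)+1)$. Letting $j$ grow, we find $D\leq m!\,d^m\,\Pi\leq\kappa^2\Pi$. Since $M=M(u_0)^d$, the same lemma gives
$$\dim M\geq\prod_{\beta\in\Psi}(p_\beta(u_0)+1)\geq\Pi+m+1,$$
that is, $r\geq\Pi$. So Lemma~\ref{lem:cast} applies with $q=\kappa^2$.

Set $k=n/(8\kappa)$. This is an integer, since $16$ divides $\kappa$, and $k\geq2q$. Lemma~\ref{lem:cast} yields
$$\dim M^k\geq\frac{D}{m!}\Big(\frac{n}{16\kappa}\Big)^m,\qquad
\dim R_n/M^n\leq Dq\binom{n+m-1}{m-1}\leq\frac{Dq\,(2n)^{m-1}}{(m-1)!}.$$
As $d<2^d$ and $4^d\leq\kappa$, we have $qm(32\kappa)^m<64^d\kappa^{d+2}\leq n$. Therefore
\begin{equation}\label{eq:room}
\dim M^k>2\dim R_n/M^n.
\end{equation}

\medskip\noindent
\emph{Step 3: if $0\neq f\in\cS_n$ and $\ell_\beta(f)\leq8kN_\beta$ for all $\beta$, then $f\in R_n$.}
Otherwise, by normality, $f$ has a pole along a prime divisor of $\tilde X$. Take a germ of curve transverse to this divisor at a general point $x$. Its generic point lies in $G/H$. After a ramified base change, it lifts to some $\gamma\in G(\CC((t)))$, and we use the corresponding function $\delta$.

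Choose $f_0\in M$ not vanishing at $x$. For all $f_1\in M$, the quotient $f_1/f_0$ is regular at $x$. Since $M$ is left-stable, it follows that $\delta(M)=-\ord_tf_0(\gamma)$. Since $f/f_0^n$ has a pole on the curve,
$$\delta(f)\geq-\ord_tf(\gamma)>n\,\delta(M).$$

Now let $A$ be the product of $M^n$ with the span of the left translates of $f^*$, and let $\varphi=ff^*$. Both lie in $\cS_0$, and $\kappa\,p_\beta(\varphi)\leq nN_\beta\leq p_\beta(A)$. Lemma~\ref{lem:pole} gives $\delta(f)+\delta(f^*)\leq n\,\delta(M)+\delta(f^*)$, a contradiction.

\medskip\noindent
\emph{Step 4: a non-negative function.}
Choose non-zero functions $f\in M$, $\psi\in M(z)$ and $\zeta\in M(e_\omega^{\otimes n})$. Since $|W|$ divides $n$, Lemma~\ref{lem:stab} shows that $\zeta\in\cS_n$. By \eqref{eq:sl2} and \eqref{eq:bal}, $\ell_\beta(\zeta)\leq n|\langle\omega,\beta^\vee\rangle|\leq N_\beta$.

Consider $F=(f^*)^kM^k\subset\cS_0$. For $0\neq\eta\in F$, we have $\ell_\beta(\eta)\leq6kN_\beta$. The functions $\zeta\eta$ and $(\psi\zeta\eta)^*$ lie in $\cS_n$, and both satisfy $\ell_\beta\leq(6k+4)N_\beta\leq8kN_\beta$. By Step~3, they lie in $R_n$. Their classes define two maps $F\to R_n/M^n$, one linear and one antilinear. By \eqref{eq:room}, some $\eta\neq0$ is in both kernels. Then
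$$\psi\cdot(\zeta\eta)\cdot(\psi\zeta\eta)^*\ \in\ M(z)M^nM^n=M(y).$$
On $K$, this function equals $|\psi\zeta\eta|^2$. As $K$ is Zariski dense in $G$, its integral is positive.
\end{proof}

\noindent
{\bf 2.6.2} --- We now prove Theorem~\ref{th:vect}. Suppose that $\varepsilon_v$ is trivial. We may assume that $G$ is semisimple and simply connected and, changing $B$, that $\mu$ is dominant. Set $y=v\otimes e_{-\mu}$, where $e_{-\mu}$ is a lowest weight vector of $V_G(\mu)^*$. An invariant linear form which is non-zero on $y$ gives a non-zero $G$-morphism $\langle Gv\rangle\to V_G(\mu)$. So it is enough to put $y$ in the form required by Proposition~\ref{prop:key}.

Set $b=2nd$. An element of $W$ is determined by its inversion set, so $|W|^2\leq2^d$. Hence
\begin{equation}\label{eq:c}
(2n+1)\,b\,(d+1)\leq9n^2d^2\leq9\cdot2^dd^2\kappa^{2d+10}\leq c.
\end{equation}
Write $a_i=ba_i'+a_i''$ with $0\leq a_i''<b$; then $a_i'\geq1$. Likewise write $\mu=b\mu'+\mu''$, where $\mu'$ and $\mu''$ are dominant and the coordinates of $\mu''$ on the fundamental weights are less than $b$. Set
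$$u_0=\bigotimes_iv_i^{\otimes a_i'}\otimes e_{-\mu'},\qquad u=u_0^{\otimes d},\qquad z=\bigotimes_iv_i^{\otimes a_i''}\otimes e_{-\mu''}.$$
The Cartan embedding identifies $e_{-\mu}$ with $e_{-\mu'}^{\otimes b}\otimes e_{-\mu''}$, and thus $y$ with $u^{\otimes2n}\otimes z$.

Let us bound $p_\beta(z)$. First, $\sum_i a_i''p_\beta(v_i)\leq(b/c)\,p_\beta(y)$. Next, $p_\beta(e_{-\mu''})\leq bd$, because coroots have height at most $d$. If $p_\beta(e_{-\mu''})\neq0$, then $\langle\mu,\beta^\vee\rangle>0$. In that case $p_{-\beta}(v)$ is non-zero by \eqref{eq:sl2}, hence at least $c$, and so $p_\beta(y)=p_{-\beta}(y)\geq c$. In all cases, \eqref{eq:c} gives
$$p_\beta(z)\leq\frac{b(d+1)}{c}\,p_\beta(y)\leq\frac{p_\beta(y)}{2n+1}.$$
Since $p_\beta(y)=2n\,p_\beta(u)+p_\beta(z)$, we obtain $p_\beta(z)\leq p_\beta(u)$.

It remains to see that the generators of $G_{[u]}$ given by Lemma~\ref{lem:stab} fix $y$. If $p_\beta(u)=0$, then $p_\beta(y)=0$ and $U_\beta$ fixes $y$. An element of $G_{[u]}\cap N_G(T)$ stabilizes each $\CC v_i$, because $a_i'\geq1$. So it stabilizes $\CC v$, and it acts on $y$ through $\varepsilon_v$, which is trivial. This completes the proof.\qed

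\section{Applications}

Suppose that $G$ is a product of general linear groups and that $v$ is real. The group $W$ is represented by permutation matrices, so $\varepsilon_v$ takes the values $\pm1$. Theorem~\ref{th:vect} then applies to $v^{\otimes n}$ for every even $n\geq c$.

\subsection{Application to Kronecker coefficients}

Consider the morphism $\GL_a\times\GL_b\to\GL_{ab}$, for which $d=a(a-1)+b(b-1)$. By Schur--Weyl duality, its branching multiplicities are Kronecker coefficients. We write $[\gamma]$ for the Specht module of a partition $\gamma$. The rule of \cite[Section~3.1]{MPR1} concerns arrays whose rows and columns decrease. Theorem~\ref{th:main} gives one for arbitrary arrays.

\bigskip\noindent
{\bf Rule.} {\it Take any $a\times b$ array of non-negative integers. Sort its entries, its row sums and its column sums into partitions $\gamma$, $\alpha$ and $\beta$. Then $[n\gamma]$ occurs in $[n\alpha]\otimes[n\beta]$ for every even $n\geq c$. If any two entries differ by at least $c$, then $[\gamma]$ occurs in $[\alpha]\otimes[\beta]$.}

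\subsection{Application to plethysm}

Take $G=\GL_r$, so that $d=r(r-1)$, and let $v$ be a real vector of weight $\mu$ in the Schur module $S_\pi\CC^r$.

\bigskip\noindent
{\bf Rule.} {\it Let $\pi$ and $\mu$ be partitions of the same size, with at most $r$ parts, such that $\pi$ dominates $\mu$. Then $S_{n\mu}\CC^r$ occurs in $S^n(S_\pi\CC^r)$ for every even $n\geq c$.}

\bigskip
The threshold depends on $r$ only, and not on $\pi$ or $\mu$. It has to grow with $r$: for $\pi=(r)$ and $\mu=(1^r)$, Pieri's rule forces $n\geq r$.

\section{Components coming from a Levi subgroup}

This section proves Theorem~\ref{th:levi}. We write $V=V_\hG(\hl)$, and $U_P$ for the unipotent radical of $P$. Let $\tau$ be a one parameter subgroup of $S$ which is positive on the roots of $U_P$. Then $V_L(\nu)$ is the eigenspace of $\tau$ in $V_G(\nu)$ of greatest weight, and $U_P$ acts trivially on it. We use two known results.

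\begin{theo}[{\cite[Theorem~1]{Br}}]\label{th:brion}
A multiplicity free subvariety $Y$ of $\hG/\hB$ is normal. For any globally generated line bundle $\cL$ on $\hG/\hB$, every section of $\cL$ on $Y$ extends to $\hG/\hB$.
\end{theo}

\begin{theo}\label{th:split}
Let $X$ be a product of two flag varieties of $G$, with the diagonal action, and let $\cL$ be ample on $X$. The scheme-theoretic intersection of two reduced closed $G$-stable subsets of $X$ is reduced. Every section of $\cL$ on such a subset extends to $X$.
\end{theo}

The latter follows from the compatible Frobenius splitting of the $G$-Schubert varieties: see \cite[Theorem~2.3.8]{BK}, together with Sections~1.1, 1.2 and 1.6 there.

\subsection{An inequality}

Let $Z$ and $E$ be as in Theorem~\ref{th:levi}(i), and let $\sigma:E\to V_L(\nu)$ be an $L$-morphism. Choose $K$ as in Section~\ref{sec:proof}, and $K$-invariant Hermitian norms on $V$ and $V_G(\nu)$.

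\begin{lemma}\label{lem:norm}
For all $g\in G$ and $x\in E$, we have $\|g\sigma(x)\|\leq\|\sigma\|\,\|gx\|$.
\end{lemma}

\begin{proof}
Since $Z$ is connected, $S$ acts on $E$ by a single character. Write $g=kul$ with $k\in K$, $u\in U_P$ and $l\in L$. The vector $ulx-lx$ is a sum of eigenvectors of $\tau$ whose weights exceed that of $E$, so it is orthogonal to $lx$. Thus $\|lx\|\leq\|gx\|$. On the other hand $\|g\sigma(x)\|=\|\sigma(lx)\|$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:levi}}

\begin{proof}[Proof of (i)]
Let $Y=\overline{GZ}$ and $\mathbb Y=\{(z,x):z\in Y,\ x\in\Lambda_z\}$. This is the total space over $Y$ of the dual of the line bundle $\cL_\hl$ with ${\rm H}^0(\hG/\hB,\cL_\hl)=V^*$. It is normal by Theorem~\ref{th:brion}. Set
$$\Gamma^\circ=G\cdot\{(z,x,\sigma(x))\ :\ z\in Z,\ x\in\Lambda_z\}\ \subset\ \mathbb Y\times V_G(\nu).$$
This set is irreducible and constructible, so its closure $\Gamma$ is the same in the Zariski and classical topologies. By Lemma~\ref{lem:norm}, every $(z,x,a)\in\Gamma$ satisfies $\|a\|\leq\|\sigma\|\,\|x\|$. The projection $\pi:\Gamma\to\mathbb Y$ is therefore proper. It is also affine and dominant, so it is finite and surjective.

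We claim that $\pi$ is injective on $\Gamma^\circ$. Let $z,z'\in Z$, $x\in\Lambda_z$ and $g\in G$, with $gz=z'$. We have to show that $g\sigma(x)=\sigma(gx)$.

The components of $(\hG/\hB)^S$ are $\hL$-orbits. So $g=\hat l\hat b$, with $\hat l\in\hL$ and $\hat b$ in the Borel subgroup $\hG_z$. The tori $S$ and $g^{-1}Sg$ lie in the connected solvable group $G_z^\circ$. Hence there is an element $u$ of its unipotent radical $R$ such that $S$ and $(gu)^{-1}S(gu)$ lie in a common torus. For $s\in S$, the element
$$(gu)^{-1}s(gu)s^{-1}=(\hat bu)^{-1}s(\hat bu)s^{-1}$$
lies in this torus. It is also unipotent, being a commutator in $\hG_z$. So it is trivial, and $l=gu$ belongs to $L$.

The connected unipotent group $R$ fixes $(z,x)$. It therefore acts trivially on the finite set $\pi^{-1}(z,x)$, and so it fixes $\sigma(x)$. Thus $g\sigma(x)=l\sigma(x)=\sigma(lx)=\sigma(gx)$, as claimed.

Now $\pi$ is finite and birational onto a normal variety, so it is an isomorphism. Then $\Gamma$ is the graph of a $G$-equivariant morphism $\mathbb Y\to V_G(\nu)$ which commutes with scalars. This morphism is an element of $({\rm H}^0(Y,\cL_\hl)\otimes V_G(\nu))^G$. By Theorem~\ref{th:brion} and reductivity, it lifts to $(V^*\otimes V_G(\nu))^G$. The lift agrees with $\sigma$ on each $\Lambda_z$ with $z\in Z$, hence on $E$.
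\end{proof}

\begin{proof}[Proof of (ii)]
Write $\hl'=\hw\hl$ and take $Z=\hL\hw\hB/\hB$, so that $E=V_\hL(\hl')$. Since $G$ has finitely many orbits in $\hG/\hB$, the variety $\overline{GZ}$ is an orbit closure. In minimal rank, all orbit closures are multiplicity free \cite[Section~2.4]{MPR1}. By (i), the image of the restriction map on ${\rm Hom}_G(V,V_G(\nu))$ contains ${\rm Hom}_L(E,V_L(\nu))$.
\end{proof}

\begin{proof}[Proof of (iii)]
Here $V=V_G(\lambda_1)\otimes V_G(\lambda_2)$. Let $X\subset\PP(V)$ be the closed $(G\times G)$-orbit. Let $E_1,\dots,E_r\subset V$ be the modules $V_L(\lambda_1')\otimes V_L(\lambda_2')$ that contribute to the sum. They are pairwise non-isomorphic irreducible $(L\times L)$-modules, on which $\tau$ has weight $\langle\nu,\tau\rangle$. Each $E_i$ is spanned by the closed $(L\times L)$-orbit $Z_i\subset\PP(E_i)$, which lies in $X$. Set $Y_i=\overline{GZ_i}$.

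Let $V_>$ be the sum of the eigenspaces of $\tau$ in $V$ of weight greater than $\langle\nu,\tau\rangle$. The space $E_i\oplus V_>$ is $P$-stable. So $G\cdot(E_i\oplus V_>)$ is closed, and it contains the cone over $Y_i$.

We first show that $gV_L(\nu)\cap V_L(\nu)\neq0$ implies $g\in P$. By the Bruhat decomposition, we may take $g=w\in W$. The two spaces then share a weight. So the faces ${\rm conv}(W_L\nu)$ and $w\,{\rm conv}(W_L\nu)$ of the polytope ${\rm conv}(W\nu)$ meet, and they have a common vertex. Hence $w\in W_LW_\nu W_L=W_L$.

Next, any $G$-morphism $\phi:V\to V_G(\nu)$ vanishes on the cone over $Y_i\cap Y_j$, for $i\neq j$. Indeed, $\phi$ kills $V_>$, and it maps $E_i$ and $E_j$ into $V_L(\nu)$. Suppose that $x\in g(E_i\oplus V_>)\cap g'(E_j\oplus V_>)$ and $\phi(x)\neq0$. Then $\phi(x)\in gV_L(\nu)\cap g'V_L(\nu)$, so $gP=g'P$. Thus $g^{-1}x\in(E_i\oplus V_>)\cap(E_j\oplus V_>)=V_>$, and $\phi(x)=0$, a contradiction.

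Now let $\sigma_i:E_i\to V_L(\nu)$ be arbitrary $L$-morphisms. As in the proof of (ii), each extends to a $G$-morphism $\phi_i$. We view $\phi_i$ as a section of $\cO(1)\otimes V_G(\nu)$ on $Y_i$. These sections vanish on the pairwise intersections. By Theorem~\ref{th:split}, they glue to a section on $\bigcup Y_i$, which extends to $X$. By reductivity, the extension can be chosen invariant. Hence the restriction map
$${\rm Hom}_G(V,V_G(\nu))\longrightarrow\bigoplus_i{\rm Hom}_L(E_i,V_L(\nu))$$
is onto.
\end{proof}

\subsection{Examples}

{\bf 4.3.1} --- The assumption on $W_\nu$ in (iii) cannot be dropped. For $G=\SL_2$, $L=T$, $\lambda_1=\lambda_2\neq0$ and $\nu=0$, the multiplicity is $1$ and the sum is $2$.

\medskip\noindent
{\bf 4.3.2} --- Let $G=\Sp_{2r}$ and $L=\GL_r$. The weights $\lambda_i'$ are obtained from the partition $\lambda_i$ by changing the signs of some parts and reordering. The condition $W_\nu\subset W_L$ means that $\nu_r>0$. In that case, (iii) bounds the symplectic multiplicity from below by a sum of Littlewood--Richardson coefficients.

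For instance, take $r=3$, $\lambda_1=\lambda_2=k(3,2,1)$ and $\nu=k(5,4,1)$, with $k\geq1$. The weights $k(3,2,1)$ and $k(3,2,-1)$, taken in either order, contribute $k+1$. So the multiplicity is at least $2k+2$. By comparison, the lower bounds of \cite{MPR1,MPR2} are $1$, and that of \cite{Ku2} never exceeds $|W|$.

\end{document}
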